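\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,a4wide,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fr}{\penalty-20\null\hfill$\blacksquare$}
\newcommand{\XX}{\mathsf X}
\newcommand{\mm}{\mathsf m}
\newcommand{\dist}{\mathsf d}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\capa}{\mathrm{Cap}}
\newcommand{\Test}{\mathrm{TestF}(\XX)}
\newcommand{\Lip}{\mathrm{LIP_{bs}}(\XX)}
\newcommand{\Sob}{\mathrm H^{1,2}(\XX)}
\newcommand{\Sobloc}{\mathrm H^{1,2}_{\mathrm{loc}}(\XX)}
\newcommand{\HH}{\mathrm H^{1,2}_{\mathrm H}(T\XX)}
\newcommand{\Lp}{\mathrm L}
\newcommand{\Tcap}{\Lp^0_{\capa}(T\XX)}
\newcommand{\Tens}[1]{\Lp^0_{\capa}(T^{\otimes #1}\XX)}
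\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\Ric}{\mathbf{Ric}}
\newcommand{\Hs}{\mathbf{Hess}}
\newcommand{\Riem}{\mathbf{Riem}}
\newcommand{\cR}{\bm{\mathcal R}}
\newcommand{\cK}{\bm{\mathcal K}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\hess}{Hess}

\begin{document}
\title[Polar decompositions by Cramer's rule]{Polar decomposition of Hessian and curvature tensors\\ on RCD spaces by Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brena and Gigli proved that the Ricci tensor of an $\RCD(K,N)$ space is the product of a $\sigma$-finite measure and a unit tensor field defined up to sets of zero capacity. They obtained the same result for Hessians of convex functions and, under a lower sectional bound, for the Riemann tensor. We give a short proof that constructs no orthonormal frames. The three results follow from one statement about measure-valued multilinear maps, proved by a cut-off argument and Cramer's rule.

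The key lemma does not involve the dimension. It also shows that the Ricci tensor is linear over bounded continuous functions on every $\RCD(K,\infty)$ space.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
On a Riemannian manifold, a bilinear map $T$ on vector fields that commutes with multiplication by smooth functions is a tensor, and it is determined by its values on any local basis $Z_1,\dots,Z_r$. The basis need not be orthonormal. One inverts the Gram matrix $(Z_i\cdot Z_j)$ to get the dual basis $Z^1,\dots,Z^r$ and writes
\begin{equation}\label{classical}
T=\sum_{i,j}T(Z_i,Z_j)\,Z^i\otimes Z^j.
\end{equation}
When the coefficients $T(Z_i,Z_j)$ are measures, this formula only requires the dual basis to be measurable.

\bigskip

We apply \eqref{classical} on $\RCD(K,N)$ spaces, that is, under the synthetic bounds on Ricci curvature and dimension developed in \cite{LV,Sturm,AGS,G12}. Three tensors are defined in this setting through integration by parts.
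\begin{itemize}
\item[i)] The \textbf{Hessian of a convex function}, whose weak lower bounds were related to geodesic convexity in \cite{Ket}.
\item[ii)] The \textbf{Ricci tensor}, built in \cite{G14} from the Bochner identity as a measure-valued bilinear map on Sobolev vector fields.
\item[iii)] The \textbf{Riemann tensor} of \cite{GR}, for which we assume a lower bound on the sectional curvatures. The recent preprint \cite{OAI} relates this assumption to the Alexandrov condition.
\end{itemize}
The main result of Brena and Gigli \cite[Theorems 2.9, 2.11 and 2.20]{BG} is that each of them has a polar decomposition. For the Ricci tensor this reads
\[
\Ric(X,Y)=\omega\cdot(X\otimes Y)\,|\Ric|,
\]
where $|\Ric|$ is a $\sigma$-finite measure that vanishes on sets of zero capacity and $\omega$ is a tensor field of norm one. We obtain the three decompositions from a single statement, Theorem \ref{main}, whose proof takes about a page together with its two lemmas.

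Let us compare the two arguments.
\begin{itemize}
\item[-] The proof in \cite{BG} rests on \cite[Theorem 3]{BGchain}, which provides orthonormal frames made of Sobolev fields on the pieces of a Borel partition. Sobolev regularity does not survive division, so these frames require a division-free orthogonalization, a further partition and a truncated normalization. The localization is then carried out for each tensor in turn, with the help of an $\Lp^p$ theory for tensor powers of the capacitary tangent module.
\item[-] We divide only \emph{after} applying $T$. With denominators cleared, Cramer's rule is polynomial in scalar products, so it stays within Sobolev fields. Applying $T$ turns it into an identity between measures, where division is harmless. This removes both the frames and the $\Lp^p$ theory. The analysis that remains is one passage to the limit, used for three sequences of cut-off functions.
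\item[-] Several ingredients come from the earlier proof. The arguments for absolute continuity and locality in Lemma \ref{limit} are versions of those in \cite{BG}; see in particular Lemma 1.2 there. The way we extract scalar measures from the lower bounds on Hessian and sectional curvature also follows \cite{BG}. Covering the space according to Gram determinants is the first step in the proof of \cite[Theorem 3]{BGchain}. No result of these two papers is used below.
\item[-] Two supplementary formulas in the arXiv version of \cite{BG} are false as printed: a mass bound for the Hessian and a description of $|\Ric|$ as a supremum. We prove corrected forms and give counterexamples to the printed ones in Remarks \ref{remhess} and \ref{remric}. The decompositions are not affected.
\item[-] It was asked in \cite{G14} whether $\Ric$ is linear over bounded continuous functions. A positive answer for $N<\infty$ is deduced in \cite{BG} from the polar decomposition. Our key lemma gives it for $N=\infty$ as well (Proposition \ref{cb}).
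\end{itemize}

\section{Preliminaries}
\subsection{RCD spaces}
Throughout, $(\XX,\dist,\mm)$ is an $\RCD(K,\infty)$ space with full support, and we use the calculus of \cite{G14}. The notation $\RCD(K,N)$ is reserved for $N<\infty$.

Let $\Test$ be the algebra of bounded Lipschitz functions $g\in D(\Delta)$ with $\Delta g\in\Sob\cap\Lp^\infty$, and let $\cV$ be the space of finite sums $\sum_i h_i\nabla g_i$ with $h_i,g_i\in\Test$. Put $DX:=(X,\dive X,\mathrm dX)$. The closure of $\cV$ for the norm $\|DX\|_{\Lp^2}$ is the separable Hilbert space $\HH$, which contains the gradients of test functions. We set
\[
\cA:=\{h\in\Sobloc\cap\Lp^\infty:|\nabla h|\in\Lp^2\},\qquad \cW:=\HH\cap\Lp^\infty(T\XX).
\]
We write $X_j\to X$ \emph{in $\cW$} if $X_j\to X$ in $\HH$ and $\sup_j\|X_j\|_\infty<\infty$. Continuity and closedness in $\cW$ refer to this convergence. The following facts are standard.
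\begin{itemize}
\item[(A)] The covariant derivative is bounded from $\HH$ to $\Lp^2$. If $X,Y\in\cW$, then $X\cdot Y\in\Sob\cap\Lp^\infty$ and $Z\cdot\nabla(X\cdot Y)=\nabla_ZX\cdot Y+X\cdot\nabla_ZY$ \cite[Corollary 3.6.4, Proposition 3.4.6]{G14}.
\item[(B)] If $h\in\cA$ and $X\in\cW$, then $hX\in\cW$ and the Leibniz rules for $\dive$ and $\mathrm d$ hold \cite[Lemma 3.3]{BGBV}. In particular $|D(hX)-hDX|\le2|X||\nabla h|$.
\item[(C)] Every $h\in\Sob\cap\Lp^\infty$ is the $\Sob$-limit of a uniformly bounded sequence in $\Lip$, the Lipschitz functions with bounded support. The mollified heat flow gives such a sequence in $\Test$; it is non-negative if $h$ is, and converges pointwise if $h$ is Lipschitz. If $N<\infty$, for every bounded set there is a test function $0\le\chi\le1$ with bounded support and equal to $1$ on that set \cite[Lemma 6.7]{AMS}.
\end{itemize}
We fix a point $o$ and let $\chi_R:=(1-\dist(\,\cdot\,,B_R(o)))^+$.

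\begin{lem}\label{approx}
{\rm i)} Let $X_j\in\cW$ converge to $X$ in $\HH$. Let $h_j\in\cA$ be uniformly bounded and converge to $h$ in measure on bounded sets. If $|X_j||\nabla h_j|\to0$ in $\Lp^2$, then $h_jX_j\to hX$ in $\HH$.

In particular, for $X\in\cW$ we have $\chi_RX\to X$ in $\cW$, and $h_jX\to hX$ in $\cW$ whenever a uniformly bounded sequence $h_j$ converges to $h$ in $\Sob$.

{\rm ii)} A closed subset of $\cW$ that contains $\cV$ is equal to $\cW$.
\end{lem}
\begin{proof}
i) By (B), $D(h_jX_j)\to hDX$ in $\Lp^2$. So $h_jX_j$ is a Cauchy sequence in $\HH$, and its limit is $hX$. For the last claim, apply this to $h_j-h$.

ii) By i) and (C), the subset contains $hX$ for all $X\in\cV$ and $h\in\Sob\cap\Lp^\infty$, hence for all $h\in\cA$. Given $X\in\cW$, take $X_j\in\cV$ converging to $X$ in $\HH$, fix $M>\|X\|_\infty$ and put $h_j:=M/(M\vee|X_j|)\in\cA$. Since $\mm(\{|X_j|>M\})\to0$, we have $h_j\to1$ in measure and
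\[
|X_j||\nabla h_j|\le\one_{\{|X_j|>M\}}|\nabla X_j|\to0\quad\text{in }\Lp^2.
\]
Thus $h_jX_j\to X$ in $\cW$.
\end{proof}

Let $\cM$ be the space of signed Borel measures that are defined and finite on bounded sets. Relations between measures multiplied by Borel functions are understood as relations between densities with respect to a $\sigma$-finite dominating measure. If $N<\infty$, the space is proper and the Riesz theorem applies: a linear functional on $\Lip$ that is at least $\int\psi q\dd\mm$ on every $\psi\ge0$, where $q\in\Lp^1$, is represented by a unique $\sigma\in\cM$. Moreover,
\begin{equation}\label{riesz}
\sigma\ge q\,\mm\qquad\text{and hence}\qquad|\sigma|\le\sigma+2q^-\mm.
\end{equation}

\subsection{Cap-modules}
We write q.e.\ for ``outside a set of zero $2$-capacity'', and $\mu\ll\capa$ if $\mu$ vanishes on such sets. We need the following facts.
\begin{itemize}
\item[(D)] (\cite[Section 1, Theorems 2.6 and 2.14]{DGP}) Sobolev functions have quasi-continuous representatives, and a quasi-continuous function that vanishes $\mm$-a.e.\ vanishes q.e. The capacitary tangent module $\Tcap$ is a Hilbert $\Lp^0(\capa)$-module. The fields that equal the gradient of a test function on each piece of a countable Borel partition are dense in it. Every $X\in\HH$ has a quasi-continuous representative in $\Tcap$, compatibly with sums and products, and we always use these representatives. Convergence in $\Sob$, $\HH$ or $\Tcap$ implies q.e.\ convergence along a subsequence.
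\item[(E)] The capacity of a compact set $C$ can be computed with Lipschitz competitors \cite[Lemma 2.3]{BGBV}. If $\capa(C)=0$, truncating them and multiplying by cut-offs gives $h_j\in\Lip$ with $0\le h_j\le1$, $h_j\to\one_C$ pointwise and $h_j\to0$ in $\Sob$.
\item[(F)] On an $\RCD(K,N)$ space the local dimension of $\Lp^2(T\XX)$ is at most $N$ \cite[Proposition 3.2]{Han}. So the Gram determinant of more than $N$ fields of $\cW$ vanishes $\mm$-a.e., and therefore q.e.
\end{itemize}

The module $\Tens k$ is the completion of the algebraic tensor power of $\Tcap$, with the pointwise Hilbert--Schmidt norm. We abbreviate $\omega(v_1,\dots,v_k):=\omega\cdot(v_1\otimes\dots\otimes v_k)$. Tensors $\theta_n$ given on disjoint Borel sets $E_n$ can be glued: sum the uniformly convergent series $\sum_n2^{-n}(1+|\theta_n|)^{-1}\one_{E_n}\theta_n$ and multiply by the function $\sum_n2^n(1+|\theta_n|)\one_{E_n}$.

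\begin{rem}\label{density}
Let $\mu\ll\capa$ and $\omega\in\Tens k$. Consider a $\mu$-a.e.\ equality or weak inequality between polynomials, with Borel coefficients, in the quantities $v_i\cdot v_j$ and $\omega(v_{i_1},\dots,v_{i_k})$. If it holds for all $v_i\in\cW$, then it holds for piecewise gradients, and by (D) for all $v_i\in\Tcap$. In particular, if $\omega$ vanishes $\mu$-a.e.\ on every element of $\cW^k$, then it is $\mu$-a.e.\ orthogonal to every tensor, so $\omega=0$ $\mu$-a.e.\fr
\end{rem}

\section{Main Part}
\subsection{Representation of tensorial maps}
\begin{defn}
A linear map $T:\cW\to\cM$ is \emph{tensorial} if, for every $\psi\in\Lip$, we have $T(\psi X)=\psi T(X)$ and the functional $X\mapsto\int\psi\dd T(X)$ is continuous on $\cW$. A multilinear map is tensorial if it is so in each variable.
\end{defn}

\begin{lem}\label{limit}
Let $T:\cW\to\cM$ be tensorial and $X\in\cW$. Then
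\[
|T(X)|\ll\capa,\qquad T(hX)=hT(X)\ \text{ for }h\in\cA,\qquad \one_{\{X=0\}}T(X)=0.
\]
\end{lem}
\begin{proof}
Suppose that $h_j\in\cA$ are uniformly bounded and satisfy $T(h_jX)=h_jT(X)$. Integrating against $\psi\in\Lip$ and using dominated convergence, we see that
\begin{equation}\label{pass}
h_j\to h\quad|T(X)|\text{-a.e.},\qquad h_jX\to Y\ \text{ in }\cW\qquad\Longrightarrow\qquad T(Y)=hT(X).
\end{equation}
We use this three times. The convergence of $h_jX$ always comes from Lemma \ref{approx}.

First let $C$ be compact with $\capa(C)=0$, and take $h_j$ as in (E). Then $h_jX\to0$, so $\one_CT(X)=0$. By inner regularity, $|T(X)|\ll\capa$.

Next let $h\in\Sob\cap\Lp^\infty$, and take uniformly bounded $h_j\in\Lip$ converging to $h$ in $\Sob$ and q.e. We get $T(hX)=hT(X)$. For $h\in\cA$ it follows that $\psi T(hX)=T(\psi hX)=\psi hT(X)$ for all $\psi\in\Lip$, which is the second claim.

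Finally take $h_j:=(1+j|X|^2)^{-1}\in\cA$. Then $h_j\to\one_{\{X=0\}}$ q.e.\ and
\[
|X||\nabla h_j|\le\frac{2j|X|^2}{(1+j|X|^2)^2}|\nabla X|\to0\quad\text{in }\Lp^2.
\]
Hence $h_jX\to0$, and \eqref{pass} gives the third claim.
\end{proof}

For a finite family $Z=(Z_1,\dots,Z_r)$ in $\cW$, let $G=(Z_i\cdot Z_j)$ be its Gram matrix and $\Gamma(Z):=\det G$, with $\Gamma(\emptyset):=1$. On $\{\Gamma(Z)\ne0\}$ we define the dual fields $Z^j:=\sum_i(G^{-1})_{ij}Z_i$. They are merely elements of $\Tcap$.

\begin{lem}[Cramer's rule]\label{cramer}
Let $T:\cW\to\cM$ be tensorial and $Z_1,\dots,Z_r,X\in\cW$. Then
\[
T(X)=\sum_{j=1}^r(X\cdot Z^j)\,T(Z_j)\qquad\text{on }E:=\{\Gamma(Z)\ne0,\ \Gamma(Z,X)=0\}.
\]
\end{lem}
\begin{proof}
Let $(a_{ij})$ be the adjugate of $G$ and put
\[
Y:=\Gamma(Z)\,X-\sum_{i,j}a_{ij}(X\cdot Z_i)\,Z_j.
\]
The coefficients are polynomials in scalar products, so they belong to $\cA$ and $Y\in\cW$. Expanding the square gives
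\[
|Y|^2=\Gamma(Z)\Big(\Gamma(Z)|X|^2-\sum_{i,j}a_{ij}(X\cdot Z_i)(X\cdot Z_j)\Big)=\Gamma(Z)\,\Gamma(Z,X),
\]
so $Y=0$ q.e.\ on $E$. By Lemma \ref{limit},
\[
0=T(Y)=\Gamma(Z)\,T(X)-\sum_{i,j}a_{ij}(X\cdot Z_i)\,T(Z_j)\qquad\text{on }E.
\]
Now divide by $\Gamma(Z)$.
\end{proof}

\begin{thm}\label{main}
Let $(\XX,\dist,\mm)$ be an $\RCD(K,N)$ space and let $T:\cW^k\to\cM$ be tensorial. There are a $\sigma$-finite measure $|T|\ll\capa$ and a tensor field $\omega\in\Tens k$, with $|\omega|=1$ $|T|$-a.e., such that
\[
T(X_1,\dots,X_k)=\omega(X_1,\dots,X_k)\,|T|\qquad\text{for all }X_1,\dots,X_k\in\cW.
\]
The measure $|T|$ is unique, and $\omega$ is unique up to $|T|$-a.e.\ equality.
\end{thm}
\begin{proof}
\textbf{Step 1.} Fix a sequence $(Z_i)_{i\in\mathbb N}$ in $\cW$ that is dense in $\HH$. For finite $I\subseteq\mathbb N$ put $Z_I:=(Z_i)_{i\in I}$ and
\[
E_I:=\{\Gamma(Z_I)\ne0,\ \Gamma(Z_I,Z_l)=0\text{ for all }l\in\mathbb N\}.
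\]
By (F), at quasi every point there is an $I$ of maximal cardinality with $\Gamma(Z_I)\ne0$. So these countably many sets cover $\XX$ up to zero capacity, and we shrink them to make them disjoint. Every $X\in\cW$ is a q.e.\ limit of fields $Z_l$, whence $\Gamma(Z_I,X)=0$ q.e.\ on $E_I$.

\medskip\noindent
\textbf{Step 2.} Let $(Z^j)_{j\in I}$ be dual to $Z_I$. Applying Lemma \ref{cramer} in each variable, we obtain
\[
T(X_1,\dots,X_k)=\sum_{j_1,\dots,j_k\in I}(X_1\cdot Z^{j_1})\cdots(X_k\cdot Z^{j_k})\,T(Z_{j_1},\dots,Z_{j_k})\qquad\text{on }E_I.
\]
The countably many measures $T(Z_{j_1},\dots,Z_{j_k})$ are absolutely continuous with respect to one finite measure $\mu\ll\capa$, namely a weighted sum of their total variations on balls. Define
\begin{equation}\label{theta}
\theta:=\sum_{j_1,\dots,j_k\in I}\frac{\mathrm dT(Z_{j_1},\dots,Z_{j_k})}{\mathrm d\mu}\,Z^{j_1}\otimes\dots\otimes Z^{j_k}\qquad\text{on }E_I.
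\end{equation}
As the values of $T$ vanish on sets of zero capacity, $T(X_1,\dots,X_k)=\theta(X_1,\dots,X_k)\mu$ on all of $\XX$. We take $|T|:=|\theta|\mu$ and $\omega:=\theta/|\theta|$, with $0/0:=0$.

\medskip\noindent
\textbf{Step 3.} Let $(\mu_1,\omega_1)$ and $(\mu_2,\omega_2)$ be two such decompositions, and write $\mu_i=\rho_i\lambda$ with $\lambda:=\mu_1+\mu_2$. By Remark \ref{density}, $\rho_1\omega_1=\rho_2\omega_2$ $\lambda$-a.e. Taking norms gives $\mu_1=\mu_2$, and then $\omega_1=\omega_2$ a.e.
\end{proof}

By Remark \ref{density} with $\mu=|T|+\mm$, the tensor $\omega$ inherits the symmetries of $T$ under permutations of the variables, and the lower bounds considered below pass from $\cW$ to $\Tcap$. We use this in each of the three applications.

\subsection{Hessian}
Let $f\in\Sobloc$. For $X,Y\in\cW$ set
\[
H_f(X,Y):=-\int\big((\nabla f\cdot X)\dive Y+\nabla_YX\cdot\nabla f\big)\dd\mm.
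\]
This makes sense if $Y$ has bounded support or if $f\in\Sob$. We say that $\hess f\ge\kappa$ if
\[
H_f(\nabla g,\psi\nabla g)\ge\kappa\int\psi|\nabla g|^2\dd\mm
\]
for all $g,\psi\in\Test$ with bounded support and $\psi\ge0$. Since $\nabla_{\nabla g}\nabla g=\frac12\nabla|\nabla g|^2$, this is the notion of convexity assumed in \cite[Theorem 2.9]{BG}.

\begin{thm}\label{hessian}
Let $(\XX,\dist,\mm)$ be an $\RCD(K,N)$ space and let $f\in\Sobloc$ satisfy $\hess f\ge\kappa$. There are a unique $\sigma$-finite measure $|\Hs f|\ll\capa$ and a symmetric $\nu_f\in\Tens2$, unique and of norm one $|\Hs f|$-a.e., such that for all $X,Y\in\cW$ we have $\nu_f(X,Y)\in\Lp^1_{\mathrm{loc}}(|\Hs f|)$ and
\begin{equation}\label{hessrep}
\int h\,\nu_f(X,Y)\dd|\Hs f|=H_f(X,hY)\qquad\text{for all $h\in\cA$ with bounded support}.
\end{equation}
Moreover, $\nu_f(v,v)|\Hs f|\ge\kappa|v|^2\mm$ for every $v\in\Tcap$.

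If $f\in\Sob$, then $\nu_f(X,Y)\in\Lp^1(|\Hs f|)$, formula \eqref{hessrep} holds for all $h\in\cA$, and
\begin{equation}\label{mass}
\int|\nu_f(X,X)|\dd|\Hs f|\le H_f(X,X)+2\kappa^-\int|X|^2\dd\mm.
\end{equation}
\end{thm}
\begin{proof}
\textbf{Step 1.} For $\psi\in\Lip$ put $B_\psi(X,Y):=H_f(X,\psi Y)-\kappa\int\psi\,X\cdot Y\dd\mm$. This form is continuous on $\cW^2$. It is also symmetric. Indeed, if $f$ is a test function, integration by parts gives $H_f(X,\psi Y)=\int\psi\hess f(X,Y)\dd\mm$, and a general $f$ is approximated by test functions in $\mathrm H^{1,2}$ near the support of $\psi$. Consequently, for bounded Lipschitz $\varphi$,
\begin{equation}\label{balanced}
B_\psi(\varphi X,Y)=B_\psi(X,\varphi Y)=B_{\varphi\psi}(X,Y).
\end{equation}

\medskip\noindent
\textbf{Step 2.} We claim that $B_\psi(X,X)\ge0$ for $\psi\ge0$. Suppose first that $X=\nabla g$ with $g\in\Test$. Take $\chi$ as in (C), equal to $1$ near the support of $\psi$, and non-negative test functions $\psi_j\to\psi$. The claim follows from the hypothesis applied to $\chi g$ and $\chi\psi_j$.

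Now let $X=\sum_ih_i\nabla g_i\in\cV$. The Riesz theorem and polarization give $\beta_{il}\in\cM$ with $B_\psi(\nabla g_i,\nabla g_l)=\int\psi\dd\beta_{il}$ for all $\psi\in\Lip$. The first case, applied to $g=\sum_ic_ig_i$, shows that $\sum_{i,l}c_ic_l\beta_{il}\ge0$ for all rational $c_i$. So the matrix of densities of $(\beta_{il})$ is a.e.\ positive semidefinite, and \eqref{balanced} gives
\[
B_\psi(X,X)=\sum_{i,l}\int\psi h_ih_l\dd\beta_{il}\ge0.
\]
Lemma \ref{approx} ii) extends the claim to every $X\in\cW$.

\medskip\noindent
\textbf{Step 3.} By the Riesz theorem and polarization, there is a symmetric bilinear $T:\cW^2\to\cM$ with $\int\psi\dd T(X,Y)=H_f(X,\psi Y)$ and $T(X,X)\ge\kappa|X|^2\mm$. It is tensorial by Step 1, so Theorem \ref{main} provides $|\Hs f|$ and $\nu_f$. For $h\in\cA$, Lemma \ref{limit} gives
\begin{equation}\label{cut}
\int\chi_Rh\dd T(X,Y)=H_f(X,\chi_RhY),
\end{equation}
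which for large $R$ is \eqref{hessrep}. Conversely, \eqref{hessrep} determines $T$, whence uniqueness.

If $f\in\Sob$, integrate $|T(X,X)|\le T(X,X)+2\kappa^-|X|^2\mm$ against $\chi_R$ and let $R\to\infty$ to get \eqref{mass}. Thus all the measures $T(X,Y)$ are finite, and we may let $R\to\infty$ in \eqref{cut}.
\end{proof}

\begin{rem}\label{remhess}
The bound printed in \cite[Theorem 2.9]{BG} is \eqref{mass} with $\nabla_XX$ replaced by $\frac12\nabla|X|^2$ in $H_f(X,X)$. The two agree when $X$ is a gradient, but the printed bound fails in general. On the closed Euclidean unit disc take $f=x_1^2/2$, $\kappa=0$ and $X=(\partial_2u,-\partial_1u)$, with $u$ smooth and supported in the interior. That bound would read $\int(\partial_2u)^2\le\frac12\int|\nabla u|^2$ for every such $u$.\fr
\end{rem}

\subsection{Ricci tensor}
By \cite[Theorem 3.6.7 and Proposition 3.6.9]{G14}, the formula
\[
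\Ric(X,Y):=\bm\Delta\frac{X\cdot Y}2+\Big(\frac12X\cdot\Delta_{\mathrm H}Y+\frac12Y\cdot\Delta_{\mathrm H}X-\nabla X\cdot\nabla Y\Big)\mm,\qquad X,Y\in\cV,
\]
extends to a symmetric bilinear map from $\HH^2$ to finite measures, continuous in total variation. It satisfies $\Ric(X,X)\ge K|X|^2\mm$, and $\Ric(hX,Y)=h\Ric(X,Y)$ for $h\in\Test$. By (C) the last identity holds for $h\in\Lip$ when $X\in\cW$. Hence $\Ric(\,\cdot\,,Y)$ is tensorial for every $Y\in\HH$.

\begin{thm}\label{ricci}
Let $(\XX,\dist,\mm)$ be an $\RCD(K,N)$ space. There are a unique $\sigma$-finite measure $|\Ric|\ll\capa$ and a symmetric $\omega\in\Tens2$, unique and of norm one $|\Ric|$-a.e., such that for all $X,Y\in\HH$ we have $\omega(X,Y)\in\Lp^1(|\Ric|)$ and
\[
\Ric(X,Y)=\omega(X,Y)\,|\Ric|.
\]
Moreover, $\omega(v,v)|\Ric|\ge K|v|^2\mm$ for every $v\in\Tcap$. Finally, as measures,
\begin{equation}\label{sup}
|\Ric|=\sup\Big|\sum_i\Ric(X_i,Y_i)\Big|,
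\end{equation}
where the supremum is over finite families in $\cW$ with $|\sum_iX_i\otimes Y_i|\le1$.
\end{thm}
\begin{proof}
Theorem \ref{main} gives the decomposition on $\cW$, its uniqueness, the symmetry and the lower bound. For $X,Y\in\HH$, take $X_j,Y_j\in\cV$ converging to them in $\HH$ and q.e. By continuity of $\Ric$, the sequence $\omega(X_j,Y_j)$ is Cauchy in $\Lp^1(|\Ric|)$. Its limit is the pointwise limit $\omega(X,Y)$, which proves the representation.

In \eqref{sup}, the inequality $\ge$ is Cauchy--Schwarz. For the converse, let $S$ range over the countably many rational combinations of the tensors $Z_i\otimes Z_j$ from the proof of Theorem \ref{main}. By \eqref{theta}, $\inf_S|S-\omega|=0$ q.e. Since $|S|^2\in\cA$, the tensors $S/(1\vee|S|)$ are admissible in \eqref{sup}, and the supremum of their scalar products with $\omega$ is $1$ $|\Ric|$-a.e.
\end{proof}

\begin{rem}\label{remric}
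In \cite[Theorem 2.11]{BG} the supremum is taken over single products $X\otimes Y$ with $|X|,|Y|\le1$. On the round unit $2$-sphere that supremum is $\mm$, whereas $|\Ric|=\sqrt2\,\mm$. In general it equals $|\omega|_{\mathrm{op}}|\Ric|$, where $|\omega|_{\mathrm{op}}$ is the pointwise operator norm. To see this, repeat the argument above with the fields $X/(1\vee|X|)$, where $X$ is a rational combination of the $Z_i$. So the printed formula is correct if $\omega$ is normalized in the operator norm.\fr
\end{rem}

The next result is not needed for the decompositions. It answers the question of \cite{G14} in its original generality.

\begin{prop}\label{cb}
Let $(\XX,\dist,\mm)$ be an $\RCD(K,\infty)$ space, $X_1,\dots,X_n,Y\in\HH$ and $f_1,\dots,f_n\in C_{\mathrm b}(\XX)$. If $\sum_if_iX_i=0$, then $\sum_if_i\Ric(X_i,Y)=0$.
\end{prop}
\begin{proof}
Put $T:=\Ric(\,\cdot\,,Y)$ and suppose first that all $X_i\in\cW$. By quasi-continuity, $\sum_if_iX_i=0$ q.e. Split $\XX$ into finitely many Borel sets, on each of which a fixed subfamily $Z$ of the $X_i$ is maximal with $\Gamma(Z)\ne0$. On such a set, Lemma \ref{cramer} gives $\sum_if_iT(X_i)=\sum_j(\sum_if_iX_i\cdot Z^j)T(Z_j)=0$.

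In general, take $X_i^l\in\cV$ converging to $X_i$ in $\HH$ and q.e. The functions $h_l:=(1+\sum_i|X_i^l|^2)^{-1/2}\in\cA$ converge q.e.\ to some $h>0$, and $|X_i^l||\nabla h_l|\le\sum_p|\nabla X_p^l|$. By (B), $h_lX_i^l$ is bounded in $\HH$, so it converges weakly to $hX_i\in\cW$. As $T$ is a bounded operator, its values are $\ll\capa$ and the identity $T(h_lX_i^l)=h_lT(X_i^l)$ passes to the limit. Thus $T(hX_i)=hT(X_i)$. Apply the first case to the fields $hX_i$ and divide by $h$.
\end{proof}

\subsection{Riemann tensor}
For $X,Y,Z,W\in\cW$, with $[X,Y]:=\nabla_XY-\nabla_YX$, set
\begin{align*}
Q(X,Y,Z,W):=\int\Big(&\nabla_XZ\cdot(\nabla_YW+W\dive Y)\\
&-\nabla_YZ\cdot(\nabla_XW+W\dive X)-\nabla_{[X,Y]}Z\cdot W\Big)\dd\mm.
\end{align*}
Each term has two bounded factors and two factors in $\Lp^2$, so $Q$ is continuous on $\cW^4$. The distributional Riemann tensor is $\cR(X,Y,Z,W)(h):=Q(X,Y,Z,hW)$, for $h\in\cA$. By \cite[Proposition 2.7]{GR}, for fields in $\cV$ and on test functions,
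\begin{equation}\label{symm}
\begin{gathered}
\cR(X,Y,Z,W)=-\cR(Y,X,Z,W)=\cR(Z,W,X,Y),\\
\cR(X,Y,Z,W)+\cR(Y,Z,X,W)+\cR(Z,X,Y,W)=0.
\end{gathered}
\end{equation}
Put $\cK(X,Y):=\cR(X,Y,Y,X)$. The sectional curvature is \emph{bounded below by $\kappa$} if
\begin{equation}\label{sec}
\cK(X,Y)(h)\ge\kappa\int h|X\wedge Y|^2\dd\mm\qquad\text{for all }X,Y\in\cV\text{ and }0\le h\in\Test.
\end{equation}

\begin{thm}\label{riemann}
Let $(\XX,\dist,\mm)$ be an $\RCD(K,N)$ space with sectional curvature bounded below by $\kappa$. There are a unique $\sigma$-finite measure $|\Riem|\ll\capa$ and a tensor $\nu\in\Tens4$, unique and of norm one $|\Riem|$-a.e., such that for all $X,Y,Z,W\in\cW$ we have $\nu(X,Y,Z,W)\in\Lp^1(|\Riem|)$ and
\begin{equation}\label{riemrep}
\int h\,\nu(X,Y,Z,W)\dd|\Riem|=\cR(X,Y,Z,W)(h)\qquad\text{for all }h\in\cA.
\end{equation}
The tensor $\nu$ has the symmetries \eqref{symm} $|\Riem|$-a.e., and for all $v,w\in\Tcap$ we have $\nu(v,w,w,v)|\Riem|\ge\kappa|v\wedge w|^2\mm$.
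\end{thm}
\begin{proof}
By (C) and Lemma \ref{approx}, applied to one variable at a time, \eqref{symm} and \eqref{sec} hold for fields in $\cW$ and functions in $\Lip$. So $\cK(X,Y)$ is represented by a measure. This measure is finite by \eqref{riesz}, because $\cK(X,Y)(\chi_R)\to Q(X,Y,Y,X)$. The symmetries \eqref{symm} imply the classical polarization identity
\[
24\,\cR(X,Y,Z,W)=\sum_{s,t=\pm1}st\,\big(\cK(X+sW,Y+tZ)-\cK(X+sZ,Y+tW)\big).
\]
Hence every $\cR(X,Y,Z,W)$ is represented on $\Lip$ by a finite measure $T(X,Y,Z,W)$. The map $T$ is tensorial in its last variable by the definition of $\cR$, and in the others by \eqref{symm}. Theorem \ref{main} provides $|\Riem|$ and $\nu$, with the stated uniqueness, symmetries and lower bound. For $h\in\cA$, Lemma \ref{limit} gives
\[
\int\chi_Rh\dd T(X,Y,Z,W)=Q(X,Y,Z,\chi_RhW),
\]
and \eqref{riemrep} follows as $R\to\infty$.
\end{proof}

\end{document}
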